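\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Db}{\overline D}

\begin{document}
\title[Propagation of chaos for run-and-tumble cells]
{Propagation of chaos from run-and-tumble cells to the Keller-Segel system over bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the fully parabolic Keller-Segel system on a smooth bounded domain of $\R^d$, $d\ge2$, from $N$ interacting run-and-tumble cells. Each cell is a point source of attractant and responds to the concentration it has met along its own path. No cutoff is used. The run length is $N^{-\alpha}$ with any $\alpha>0$ such that $(d-2)\alpha<1$. The empirical measure converges at an algebraic rate, for every sensitivity, as long as the limit is regular. The same range of exponents is obtained for Brownian particles with a cutoff at length $N^{-\alpha}$.
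\end{abstract}
\maketitle

\section{Introduction}

Many bacteria perform \textit{chemotaxis} without ever measuring a gradient. A cell of E.~coli swims in straight runs separated by random reorientations, called tumbles \cite{BB}. It compares the present concentration of an attractant with the one it met a few seconds earlier, and delays the next tumble when the comparison is favorable \cite{SBB}. If the cells secrete the attractant themselves, the population may aggregate. The standard continuum model of this feedback is the Keller-Segel (KS) system \cite{KS}.

The purpose of this paper is to derive the KS system from the behavior just described, in a container with walls. Let $D\subset\R^d$ be a bounded domain with outward normal $n$. The cell density $\rho$ and the concentration $c$ solve
\begin{equation}\label{PDE}
\begin{cases}
\partial_t\rho=\nu\Delta\rho-\chi\nabla\cdot(\rho\nabla c)\,,\qquad
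\partial_tc=\Delta c-\kappa c+\rho\,, & x\in D\,,\ t>0\,,\\[2pt]
\partial_n\rho=\partial_nc=0\,, & x\in\partial D\,,\\[2pt]
(\rho,c)|_{t=0}=(\rho_0,c_0)\,.
\end{cases}
\end{equation}

On the microscopic level there are $N$ cells with positions $X^i_t$ and velocities $V^i_t/\eps$. The small parameter $\eps$ is the typical length of a run. The cells move and secrete according to
\begin{equation}\label{particle}
\begin{cases}
\displaystyle X^i_t=X^i_0+\frac1\eps\int_0^tV^i_s\dd s-\int_0^tn(X^i_s)\dd L^i_s\in\Db\,,\\[8pt]
\displaystyle \partial_tc^i=\Delta c^i-\kappa c^i+\frac1N\sum_{j\ne i}\delta_{X^j_t}\,,\qquad
\partial_nc^i=0\,,\qquad c^i|_{t=0}=c_0\,.
\end{cases}
\end{equation}
Here $L^i$ is nondecreasing and grows only when $X^i\in\partial D$. This is the Skorokhod boundary rule \cite{LS,Sa}: a cell that pushes against the wall slides along it. For a function $f(t,x)$ put
\begin{equation}\label{signal}
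\sigma^i_t[f]=\int_0^\infty f\big(t_u,X^i_{t_u}\big)\,K({\rm d}u)\,,\qquad t_u=(t-\eps^2u)_+\,,
\end{equation}
where the response kernel $K$ is a signed measure of total mass zero. The \textit{signal} of cell $i$ is $\sigma^i_t=\sigma^i_t[c^i]$. The cell tumbles at rate $\eps^{-2}\Lambda(\sigma^i_t)$, and at a tumble $V^i$ is resampled from a fixed law $m$. Neither diffusion of the cells nor the gradient of the attractant appears in these rules. The interaction is singular, since $c^i$ behaves like $N^{-1}|x-X^j_t|^{2-d}$ near cell $j$ (logarithmically if $d=2$), and it depends on the past of all cells.

Earlier work on the microscopic origin of \eqref{PDE} follows two separate lines. The first replaces the cells by Brownian particles that drift up the gradient. For the parabolic-elliptic equation, limits without cutoff are known in two dimensions \cite{FJ,BJW,Ta}, and algebraic cutoffs were treated in \cite{GP,ORT}. Fetecau, Huang and Sun \cite{FHS}, whose paper is our starting point, proved propagation of chaos in bounded convex domains with a cutoff of size $(\log N)^{-1/d}$. For the fully parabolic system, Stevens \cite{St} used moderately interacting particles of two species. The system without smoothing was studied in dimension one in \cite{JTT}. In the plane, Fournier and Toma\v sevi\'c \cite{FT1,FT2} obtained convergence along subsequences for small sensitivity. In arbitrary dimension, Chen, Wang and Yang \cite{CWY} used a logarithmic cutoff. Very recently, Hu, Yang, Chen and Zhang \cite{HYCZ} reached, in $\R^d$, a cutoff at length $N^{-\alpha}$ with $\alpha<1/(2d+2)$.

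The second line keeps the run-and-tumble mechanism but does not start from finitely many interacting cells. Kinetic equations for chemotaxis go back to \cite{Al,ODA}, and their diffusion limit was justified in \cite{CMPS}. Memory was included through internal variables in \cite{EO,PTV,SuT}. For one cell in a prescribed smooth field, de Gennes \cite{dG} computed the sensitivity from the response kernel, and Rousset and Samaey \cite{RS} proved a pathwise diffusion limit. We know of no derivation of \eqref{PDE} from interacting run-and-tumble cells with point sources.

The process that links \eqref{particle} to \eqref{PDE} is the reflected diffusion
\begin{equation}\label{SDE}
Y_t=Y_0+\chi\int_0^t\nabla c(s,Y_s)\dd s+\sqrt{2\nu}\,B_t-\int_0^tn(Y_s)\dd\widetilde L_s\,,\qquad Y_0\sim\rho_0\,.
\end{equation}
Our main result, Theorem \ref{main}, states that if
\begin{equation}\label{scaling}
\eps=N^{-\alpha}\,,\qquad \alpha>0\,,\qquad (d-2)\alpha<1\,,
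\end{equation}
then the cells become independent copies of $Y$, and their empirical measure converges to $\rho$ at an algebraic rate. There is no smallness or convexity assumption. In the plane every $\alpha$ is allowed. Theorem \ref{mainB} gives the range \eqref{scaling} for Brownian particles with a cutoff. In dimension three this is $\alpha<1$, compared with $\alpha<1/8$ in \cite{HYCZ}.

When $\alpha>1/d$, a typical cell has no other cell within one run length, so no law of large numbers holds at the scale on which it senses. We use the following loop instead. If the total bias of every cell over every short time window is small compared with its diffusive displacement, then the cells are well spaced at all scales, whatever rule produces the bias. If the cells are well spaced, then their close neighbors produce little bias. A stopping time closes the loop.

Several tools are borrowed. The correctors in Section \ref{sec:prelim} are perturbed test functions in the sense of \cite{PSV}. Stopping-time arguments for singular mean-field limits are used in \cite{BP,GP}. The comparison of a smoothed empirical measure with the limit comes from \cite{Oe,ORT}, and Step 4 of Section \ref{sec:rt} is a bounded-domain version of the stability estimate in \cite{HYCZ}. The new part of the argument is Section \ref{sec:est}.

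Section \ref{sec:settings} contains the assumptions and the main theorems, and Section \ref{sec:prelim} the technical lemmas. In Section \ref{sec:est} we estimate the spacing of the cells and the signal from close neighbors. The theorems are proved in Section \ref{sec:chaos}.

\section{Settings and main results}\label{sec:settings}

We make the following assumptions.
\begin{itemize}
\item[(A1)] $D\subset\R^d$, $d\ge2$, is bounded, open and connected, with $C^\infty$ boundary, and $\kappa\ge0$. The data $\rho_0,c_0\in C^\infty(\Db)$ are nonnegative, $\partial_n\rho_0=\partial_nc_0=0$, and $\int_D\rho_0=1$.
\item[(A2)] $m$ is a rotation invariant probability measure with a bounded density, supported in $\{|v|\le v_*\}$. The pairs $(X^i_0,V^i_0)$ are i.i.d. with law $\rho_0\dd x\otimes m$.
\item[(A3)] $\Lambda\in C^2(\R)$ has bounded first and second derivatives, $\Lambda(0)=1$, and $0<\lambda_-\le\Lambda\le\lambda_+$. The signed measure $K$ on $[0,\infty)$ satisfies $K([0,\infty))=0$ and $\int e^{\eta u}|K|({\rm d}u)<\infty$ for some $\eta>0$.
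\end{itemize}
The macroscopic coefficients are
\begin{equation}\label{coeff}
\nu=\frac1d\int|v|^2\,m({\rm d}v)\,,\qquad \chi=-\nu\Lambda'(0)\widehat K\,,\qquad \widehat K=\int_0^\infty e^{-u}K({\rm d}u)\,.
\end{equation}
The formula for $\chi$ is that of \cite{dG}. The choice $K=\delta_0-e^{-u}\dd u$ gives $\sigma^i=c^i(t,X^i_t)-y^i$ with $\eps^2\dot y^i=\sigma^i$, which is an adaptation model of Erban-Othmer type \cite{EO}.

Let $p_u(x,y)$ and $P_u$ be the Neumann heat kernel and semigroup of $D$. The second equation in \eqref{particle} means
\begin{equation}\label{ci}
c^i(t,x)=e^{-\kappa t}P_tc_0(x)+\frac1N\sum_{j\ne i}\int_0^te^{-\kappa u}p_u(x,X^j_{t-u})\dd u\,.
\end{equation}
To construct the process, take independent Poisson measures $\Pi^i$ on $(0,\infty)\times[0,\lambda_+]\times\R^d$ with intensity $\eps^{-2}\dd t\dd a\,m({\rm d}v)$. At an atom $(t,a,v)$ of $\Pi^i$ with $a\le\Lambda(\sigma^i_t)$, the velocity $V^i$ jumps to $v$. Between atoms the positions solve a deterministic Skorokhod problem. This defines a unique process for all times. We put $\sigma^i_t=0$ if the integral \eqref{signal} does not converge absolutely. The proof shows that this convention plays no role.

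The empirical measure is $\mu_t=N^{-1}\sum_i\delta_{X^i_t}$, and $W_1$ is the $1$-Wasserstein distance. For $\alpha$ as in \eqref{scaling} set
\[
\delta=\min\{\alpha,\,1-(d-2)\alpha\}\,,\qquad \beta=\frac{\delta}{5(d+1)(d+3)}\,.
\]

\begin{thm}\label{main}\textbf{(Propagation of chaos)}
Assume (A1)--(A3) and \eqref{scaling}. Let $\rho,c\in C^{1,2}([0,T]\times\Db)$ solve \eqref{PDE} with the coefficients \eqref{coeff}.

\noindent(1) For every $q>0$ and all sufficiently large $N$,
\begin{equation}\label{rate}
\PP\Big(\sup_{t\le T}W_1(\mu_t,\rho_t)>N^{-\beta}\Big)\le N^{-q}\,.
\end{equation}

\noindent(2) For every fixed $k$, the paths $(X^1,\dots,X^k)$ converge in law in $C([0,T];\Db)^k$ to $k$ independent copies of the solution $Y$ of \eqref{SDE}. The law of $Y_t$ is $\rho_t$.
\end{thm}

By local existence theory \cite{BBTW} and Schauder estimates, every $T$ smaller than the blow-up time of \eqref{PDE} is admissible.

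Next we consider Brownian particles. Let $c^{i,\eps}$ be given by \eqref{ci} with the integral restricted to $u\ge\eps^2$. This is the cutoff of \cite{CWY,HYCZ}, and it acts at length $\eps$. With independent Brownian motions $B^i$, let
\begin{equation}\label{Bparticle}
X^i_t=X^i_0+\chi\int_0^t\nabla c^{i,\eps}(s,X^i_s)\dd s+\sqrt{2\nu}\,B^i_t-\int_0^tn(X^i_s)\dd L^i_s\,.
\end{equation}
The drift is Lipschitz in $x$ and involves the other particles only with delay $\eps^2$. Hence \eqref{Bparticle} has a unique strong solution.

\begin{thm}\label{mainB}\textbf{(Brownian particles)}
Assume (A1) and \eqref{scaling}. Let $\nu>0$, $\chi\in\R$, and let $\rho,c\in C^{1,2}([0,T]\times\Db)$ solve \eqref{PDE}. Let $X^i$ solve \eqref{Bparticle} with i.i.d. initial positions of density $\rho_0$, and let $Y^i$ solve \eqref{SDE} with data $(X^i_0,B^i)$. Then, for every $q>0$ and all sufficiently large $N$, \eqref{rate} holds and
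\[
\PP\Big(\max_{i\le N}\sup_{t\le T}|X^i_t-Y^i_t|>N^{-\beta}\Big)\le N^{-q}\,.
\]
\end{thm}

\begin{rmk}
For $d\ge3$, the number
\[
\omega=\frac1{N\eps^{d-2}}
\]
is the order of the concentration that a single cell creates at the distance of one run. The last condition in \eqref{scaling} says that $\omega\to0$. If $\omega\to\infty$, one neighbor is enough to dominate the response of a cell. We expect attracting cells to bind in that regime and the theorems to fail, but we do not prove this. The rate $\beta$ is not optimized. As in \cite{FT1,FT2}, a cell does not sense its own secretion.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants that depend on the data in Section \ref{sec:settings} but not on $N$, which is always large. All time intervals are subsets of $[0,T]$.

An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has probability at most $N^{-q}$ for every $q$ and all large $N$. Following \cite{EKY}, we write $\xi\prec\xi'$ or $\xi=O_\prec(\xi')$ if, for every $\gamma>0$, $|\xi|\le N^\gamma\xi'$ w.o.p. A term is \textit{negligible} if it is $O_\prec(N^{-q})$ for every $q$.

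Such bounds are meant simultaneously in the labels, times, points and radii involved. We prove them for fixed values of these parameters and take a union bound over a grid of mesh $N^{-C}$. This suffices because the cells have speed at most $v_*/\eps$ and w.o.p. tumble at most $N^C$ times. Stochastic integrals are estimated together with the supremum over their upper limit. A count of cells in a ball is bounded by the count at a neighboring grid point with twice the radius. All other dependence on parameters is Lipschitz with a polynomial constant.

Since $D$ is smooth, any $x,y\in\Db$ are joined by a curve in $\Db$ of length at most $C|x-y|$, and
\begin{equation}\label{ext}
\langle y-x,n(x)\rangle\le C_D|x-y|^2\qquad(x\in\partial D,\ y\in\Db)\,.
\end{equation}
Put $\Gamma_u(x)=u^{-d/2}e^{-\theta|x|^2/u}$, where $\theta>0$ may decrease from line to line. For $u$ in a bounded interval and any fixed $a,k\ge0$, the Neumann heat kernel satisfies \cite{EI,GS}
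\begin{equation}\label{heat}
|\partial_u^a\nabla_x^kp_u(x,y)|\le Cu^{-a-k/2}\,\Gamma_u(x-y)\,,\qquad
p_u(x,y)\ge C^{-1}u^{-d/2}\quad\text{if }|x-y|\le2\sqrt u\,.
\end{equation}

For a continuous path $U$ starting in $\Db$, the Skorokhod problem $X=U-\int n(X)\dd L$ has a unique solution, and $U\mapsto X$ is continuous in the uniform norm. If $U$ is Lipschitz, then so are $X$ and $L$, and $|\dot X|,\dot L\le|\dot U|$ \cite{LS,Sa}. Part (a) of the first lemma is a variant of estimates in these papers. Part (b) says that reflection cannot undo a tangential displacement.

\begin{lem}\label{skor}
There is $a_0>0$, depending only on $D$, with the following properties on any interval $I=[s,t]$.

\noindent(a) If $\osc_IU\le a_0$, then $\osc_IX+L(I)\le C\osc_IU$.

\noindent(b) For each $z\in\Db$ there is a unit vector $e$ as follows. Let $U,U'$ be Lipschitz paths of length at most $a_0$ that start in $\Db\cap B(z,a_0)$. Suppose $U'-U=\vartheta w$, where $w\perp e$ and $\vartheta:I\to[0,1]$ is nondecreasing with $\vartheta_t=1$. Then $|X'_t-X_t|\ge|w|/2$.
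\end{lem}

\begin{proof}
(a) Choose $a_1\le1/(24C_D)$ so that $\langle n(x),n(x')\rangle\ge1/2$ for boundary points with $|x-x'|\le2a_1$, and let $a_0\le a_1/20$. Stop $X$ when it leaves $B(X_s,a_1)$. Let $\xi$, $w$ and $l$ be the oscillations of $X$, $U$ and $L$ up to that time. Projecting the equation on one of the normals gives $l\le2(\xi+w)\le6a_1$. For $t_1\le t_2$,
\[
|X_{t_2}-X_{t_1}|^2=|U_{t_2}-U_{t_1}|^2+2\int_{t_1}^{t_2}\big\langle (U_u-U_{t_2})+(X_{t_1}-X_u),\,n(X_u)\big\rangle\dd L_u\,.
\]
By \eqref{ext}, $\xi^2\le w^2+2wl+2C_D\xi^2l$. Hence $\xi^2\le10w^2+8w\xi$, so $\xi\le10w<a_1$ and the stopping does not occur.

(b) Both solutions stay in $B(z,2a_0)$. If this ball misses $\partial D$, the claim is trivial. Otherwise let $e$ be the normal at a boundary point in the ball. Extend $n$ to a Lipschitz vector field, so that $|n-e|\le Ca_0$ in the ball. Put $\Delta=X'-X$. By \eqref{ext},
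\[
{\rm d}|\Delta|\le|w|\dd\vartheta+C_D|\Delta|\dd(L+L')\,,
\]
so $|\Delta|\le2|w|$ for small $a_0$. Normalize $L_s=L'_s=0$ and let $l=\sup_I|L'-L|$. Write
\[
\int n(X')\dd L'-\int n(X)\dd L=\int\big(n(X')-n(X)\big)\dd L'+\int n(X)\dd(L'-L)
\]
and integrate the last term by parts. Since $X$ has length at most $a_0$, we get
\[
\big|\Delta_u-\vartheta_uw+(L'_u-L_u)e\big|\le Ca_0(|w|+l)\,,\qquad u\in I\,.
\]
Projection on $e$ gives $l\le4|w|$. Projection on $w$ then gives $|\Delta_t|\ge(1-Ca_0)|w|$.
\end{proof}

From here to the end of Section \ref{sec:est} we allow an \textit{arbitrary tumbling rule}. That is, $\Lambda(\sigma^i_t)$ is replaced by any process $\Lambda^i_t\in[\lambda_-,\lambda_+]$ that is predictable for the filtration $(\FF_t)$ of the initial data and the measures $\Pi^j$. The \textit{bias} of cell $i$ is
\[
b^i_t=\eps^{-1}(1-\Lambda^i_t)\,.
\]
Let $\tilde\pi^i({\rm d}t,{\rm d}v)$ be the point measure of its tumbles minus the compensator $\eps^{-2}\Lambda^i_t\dd t\,m({\rm d}v)$. Put
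\[
M^i_t=\eps\int_0^t\!\!\int(v-V^i_{s-})\,\tilde\pi^i({\rm d}s,{\rm d}v)\,.
\]
Since $m$ is centered,
\begin{equation}\label{driver}
\eps^{-1}V^i\dd t={\rm d}M^i-\eps\dd V^i+b^iV^i\dd t\,,\qquad
{\rm d}\langle M^i\rangle=\Lambda^i(\nu\,{\rm Id}+V^i\otimes V^i)\dd t\,.
\end{equation}
Different cells never tumble at the same time, so their martingales are orthogonal.

\begin{lem}\label{conc}
(a) Let $S\ge\eps^2$, let $J$ be an $\FF_s$-measurable set of labels, and let $H^i(u,v)$ be predictable with $|H^i|\le a$. Then
\[
\sup_{s\le t\le s+S}\Big|\sum_{i\in J}\eps\int_s^t\!\!\int H^i\dd\tilde\pi^i\Big|\prec a\sqrt{|J|S}\,.
\]

\noindent(b) Let $(\mathcal G_k)$ be a filtration, and let $\xi_k\in[0,a]$ be $\mathcal G_{k+1}$-measurable for $1\le k\le N^C$. Then, for all ranges of consecutive indices,
\[
\sum\xi_k\prec a+\sum\EE[\xi_k|\mathcal G_{k-1}]\,.
\]

\noindent(c) If $\xi\prec a$ with deterministic $a\ge N^{-C}$, and $\EE\xi^2\le N^C$, then $\EE[|\xi|\,|\,\mathcal G]\prec a$ for any $\sigma$-field $\mathcal G$.
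\end{lem}

\begin{proof}
In (a), the bracket is at most $\lambda_+a^2|J|S$ and the jumps are at most $\eps a$. Apply Burkholder's inequality
\[
\EE\sup|\mathcal M|^p\le C_p\,\EE\big[\langle\mathcal M\rangle^{p/2}+\sup|\Delta\mathcal M|^p\big]
\]
conditionally on $\FF_s$, with $p$ large. For (b), note that $\EE e^x\le e^{2\EE x}$ for a variable $x\in[0,1]$. Thus $\exp\big(a^{-1}\sum(\xi_k-2\EE[\xi_k|\mathcal G_{k-1}])\big)$ is a supermartingale along even indices, and also along odd ones. For (c), the Cauchy-Schwarz inequality shows that $\EE[|\xi|\mathbf 1_{|\xi|>N^\gamma a}]$ is smaller than any power of $N$. Now use Markov's inequality.
\end{proof}

In the next two lemmas we omit the label. Put $\bar K(u)=K([0,u])$, so that $|\bar K(u)|\le Ce^{-\eta u}$, and
\[
\bar V_t=\int_0^{t/\eps^2}\bar K(u)V_{t-\eps^2u}\dd u\,.
\]
Because $K$ has total mass zero, every Lipschitz function $f$ satisfies
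\begin{equation}\label{sigmaf}
\sigma_t[f]=\eps^2\int_0^{t/\eps^2}\bar K(u)\,\frac{\rm d}{{\rm d}s}f(s,X_s)\Big|_{s=t-\eps^2u}\dd u\,.
\end{equation}

\begin{lem}[Averaging]\label{aver}
Let $|I|\le S$ with $S\ge\eps^2$. Let $A$ be an adapted Lipschitz matrix-valued process with $|A|\le a$ and $|\dot A|\le a'$. Then
\[
\Big|\int_IA:(V\otimes V-\nu\,{\rm Id})\dd u\Big|+\Big|\int_IA:(V\otimes\bar V-\nu\widehat K\,{\rm Id})\dd u\Big|
\prec\eps a\sqrt S+\eps^2a'S+\eps a\int_I|b|\dd u\,.
\]
\end{lem}

\begin{proof}
For $Q=V\otimes V-\nu\,{\rm Id}$ we have
\[
\eps^2\dd Q=(-Q+\eps bQ)\dd u+\eps^2\int(v\otimes v-V_-\otimes V_-)\dd\tilde\pi\,.
\]
Integrate against $A$, integrate the left side by parts, and use Lemma \ref{conc}(a). This bounds the first integral.

Next let $\widetilde K(u)=\int_u^\infty e^{u-w}\bar K(w)\dd w$, so that $\widetilde K'=\widetilde K-\bar K$ and $\widetilde K(0)=\widehat K$. Define $\widetilde V$ like $\bar V$, with $\widetilde K$ in place of $\bar K$. Then $\widetilde V$ is bounded and $\eps^2\,{\rm d}\widetilde V/{\rm d}u=\widehat KV+\widetilde V-\bar V$. With \eqref{driver} this gives
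\[
\eps^2\dd(V\otimes\widetilde V)=\big(\widehat K\,V\otimes V-V\otimes\bar V+\eps b\,V\otimes\widetilde V\big)\dd u+\eps\dd M\otimes\widetilde V\,.
\]
The same integration by parts reduces the second integral to the first.
\end{proof}

\begin{lem}[Approximate It\^o formula]\label{ito}
Let $\eps\le r\le1$, $y\in\Db$ and $I=[s,t]$, with $|I|\le S$ and $S\ge\eps^2$. Put
\[
\phi_y(u,x)=r^d\,p_{\nu(t-u)+r^2}(x,y)\,.
\]
Then
\begin{multline*}
\phi_y(t,X_t)=\phi_y(s,X_s)+\int_I\nabla\phi_y(u,X_u)\cdot({\rm d}M+bV\dd u)\\
+O_\prec\Big(\frac\eps r\Big[1+\frac S{r^2}+\frac{L(I)}r+\frac1r\int_I|b|\dd u\Big]\Big)\,.
\end{multline*}
\end{lem}

\begin{proof}
Write $\phi=\phi_y$. We have $\partial_u\phi=-\nu\Delta\phi$ and $\partial_n\phi=0$, and $|\partial_u^a\nabla^k\phi|\le Cr^{-2a-k}$ by \eqref{heat}. Along the path, \eqref{driver} yields
\begin{align*}
{\rm d}(\phi+\eps V\cdot\nabla\phi)={}&\nabla\phi\cdot({\rm d}M+bV\dd u)+\nabla^2\phi:(V\otimes V-\nu\,{\rm Id})\dd u\\
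&+\eps V\cdot\nabla\partial_u\phi\dd u-\eps\nabla^2\phi:(V\otimes n)\dd L\,.
\end{align*}
Apply Lemma \ref{aver} to the second term, with $a=Cr^{-2}$ and $a'=C\eps^{-1}r^{-3}$. The other terms are bounded directly.
\end{proof}

\section{Estimates on the particle system}\label{sec:est}

We first fix the scales. Put
\[
h=N^{-\frac{\delta}{2(d+1)(d+3)}}\,,\qquad \zeta=h^{\frac1{6d+2}}\,,\qquad Z=\zeta^{-3d-1}=h^{-1/2}\,,\qquad r_*=\eps\zeta^{-2}\,.
\]
Let $\ell$ be the number of the form $2^kr_*$, $k\in\mathbb N$, in $[h^{d+3},2h^{d+3})$. Then
\begin{equation}\label{small}
\max\{\eps,\ \omega,\ N^{-1}\}\le\ell^{2d+2}\,,\qquad \eps\ll r_*\ll\ell\ll h\ll\zeta^2\,.
\end{equation}
Throughout this section the tumbling rule is arbitrary, except that almost surely
\begin{equation}\label{H}\tag{H}
\int_I|b^i_u|\dd u\le\zeta R\qquad\text{for all $i$, all $R\in[r_*,\zeta^2]$ and all $I$ with $|I|\le R^2$}\,.
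\end{equation}
By \eqref{driver} and Lemmas \ref{conc}(a) and \ref{skor}(a), for such $R$ and $I$,
\begin{equation}\label{displ}
\osc_IX^i+L^i(I)\prec R\,.
\end{equation}
Cutting $[0,T]$ into intervals of length $\zeta^4$ gives
\begin{equation}\label{total}
L^i_T+\int_0^T|b^i_u|\dd u\prec\zeta^{-2}\,.
\end{equation}

\subsection{Spacing of the cells}
Define
\[
\NN(r)=\sup_{t\le T,\ y\in\Db}\#\{j:|X^j_t-y|\le r\}\,,\qquad
\NN^i(t,r)=\#\{j\ne i:|X^j_t-X^i_t|\le r\}\,.
\]

\begin{proposition}\label{spacing}
Assume \eqref{H}. For $r_*\le r\le1$ and all intervals $I$,
\begin{align}
\NN(r)&\prec\zeta^{-3d}(Nr^d+1)\,,\label{morrey}\\
\int_I\NN^i(t,r)\dd t&\prec Z\big(Nr^d|I|+r\sqrt{|I|}\,\big)\,.\label{pair}
\end{align}
\end{proposition}

The second bound is much stronger than the first when $Nr^d\ll1$. It shows that a cell is then alone most of the time.

\begin{proof}
\textit{Step 1: Passing from one scale to the next.}
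Let $\Theta=\zeta^{-1/(2d+1)}$, and suppose $R=\Theta r\le\zeta^2$. Take $s\le t\le s+2R^2$ and $\phi_y$ as in Lemma \ref{ito}. That lemma, \eqref{H} and \eqref{displ} give
\begin{equation}\label{onestep}
\phi_y(t,X^j_t)=\phi_y(s,X^j_s)+\mathcal M^j_y+\mathcal E^j_y\,,\qquad
\mathcal M^j_y=\int_s^t\nabla\phi_y\cdot{\rm d}M^j\,,\qquad
\mathcal E^j_y\prec\Theta^{-2d}\,.
\end{equation}
Indeed, the bias contributes at most $C\zeta R/r=C\Theta^{-2d}$, and the remainder is $O_\prec(\zeta^2\Theta^2)$ since $\eps/r\le\zeta^2$. By \eqref{heat} we have $0\le\phi_y\le C$ and $\phi_y(t,\cdot)\ge1/C$ on $B(y,2r)$. If $t-s\ge R^2$, then also $\phi_y(s,\cdot)\le C\Theta^{-d}$.

\smallskip
\textit{Step 2: Proof of \eqref{morrey}.}
Fix $t$, $y$ and a small $\gamma>0$. Let $s=(t-R^2)_+$ and $J=\{j:|X^j_s-y|\le N^\gamma R\}$. By a covering argument, $|J|\le CN^{d\gamma}\NN(R)$. By \eqref{displ}, w.o.p. $J$ contains every cell that lies in $B(y,r)$ at time $t$.

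Sum \eqref{onestep} over $J$. By Lemma \ref{conc}(a),
\[
\sum_{j\in J}\mathcal M^j_y\prec\Theta\sqrt{|J|}\le\Theta^{-d}|J|+\Theta^{d+2}\,.
\]
If $t\ge R^2$, then $\sum_J\phi_y(s,X^j_s)\le C\Theta^{-d}|J|$. If $t<R^2$, this sum is dominated by a sum of $N$ i.i.d. bounded variables with mean at most $Cr^d$, so it is $O_\prec(Nr^d+1)$. Since $\gamma$ is arbitrary,
\[
\NN(r)\prec\Theta^{-d}\NN(\Theta r)+Nr^d+\Theta^{d+2}\,.
\]
Iterate until the radius $r'$ exceeds $\zeta^2/\Theta$, and then use $\NN(r')\le N\le\zeta^{-3d}Nr'^d$. The number of steps is bounded independently of $N$, because $\Theta$ and $r_*$ are powers of $N$. This proves \eqref{morrey}.

\smallskip
\textit{Step 3: Proof of \eqref{pair}.}
If $|I|\le r^2$ or $r>N^{-1/d}/\Theta$, then \eqref{pair} follows from \eqref{morrey}. So let $r\le N^{-1/d}/\Theta$, which implies $R\le\zeta^2$, and let $R^2\le t-s\le2R^2$.

For $j\ne i$ the martingales $\mathcal M^i_y$ and $\mathcal M^j_y$ are orthogonal. The errors in \eqref{onestep} have polynomially bounded moments. Hence Lemma \ref{conc}(c) gives
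\begin{equation}\label{prod}
\EE\big[\phi_y(t,X^i_t)\phi_y(t,X^j_t)\,\big|\,\FF_s\big]
=\phi_y(s,X^i_s)\phi_y(s,X^j_s)+O_\prec(\Theta^{-2d})\prec\Theta^{-2d}\,.
\end{equation}
Fix a maximal $r$-separated subset of $\Db$. If $|X^i_t-X^j_t|\le r$, then both cells lie in $B(y,2r)$ for some point $y$ of this set. By \eqref{displ}, w.o.p. both $y$ and $X^j_s$ are then within $N^\gamma R$ of $X^i_s$. There are at most $C(N^\gamma\Theta)^d$ such points $y$. Summing \eqref{prod} over $y$ and $j$ gives, up to a negligible term,
\begin{equation}\label{condpair}
\EE[\NN^i(t,r)|\FF_s]\prec N^{d\gamma}\Theta^{-d}\,\NN^i(s,N^\gamma R)\,.
\end{equation}

Let $I_k=[kR^2,(k+1)R^2]\cap[0,T]$ and $\xi_k=\int_{I_k}\NN^i(t,r)\dd t$. By \eqref{morrey}, $\xi_k\prec\zeta^{-3d}R^2$. For $k\ge1$ use \eqref{condpair} with $s=(k-1)R^2$. With $r'=2N^\gamma R$, \eqref{displ} shows that w.o.p.
\[
R^2\,\NN^i(s,N^\gamma R)\le\int_{I_{k-1}}\NN^i(t,r')\dd t\,.
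\]
Apply Lemma \ref{conc}(b) to the $\xi_k$, truncated at $N^\gamma\zeta^{-3d}R^2$. For $\mathcal P(r,S)=\sup_{i,\,|I|\le S}\int_I\NN^i(t,r)\dd t$ we obtain
\[
\mathcal P(r,S)\prec N^{2d\gamma}(r/r')^d\,\mathcal P(r',S+2R^2)+N^\gamma\zeta^{-3d}\Theta^2r^2\,.
\]
Iterate along $r_0=r$, $r_{j+1}=2N^\gamma\Theta r_j$, until the first radius $r_k>N^{-1/d}/\Theta$. Again $k$ is bounded independently of $N$ and $\gamma$. At the last scale, \eqref{morrey} gives
\[
\mathcal P(r_k,S+Cr_k^2)\prec\zeta^{-3d}\Theta^dNr_k^d(S+r_k^2)\,.
\]
Since $d\ge2$, we have $(r/r_j)^dr_j^2\le r^2$ for every $j$. Also $Nr_k^d\le CN^{d\gamma}$. Therefore
\[
\mathcal P(r,S)\prec N^{C\gamma}Z(Nr^dS+r^2)\,.
\]
As $\gamma$ is arbitrary, this proves \eqref{pair} for $|I|\ge r^2$.
\end{proof}

\subsection{Separation below the run length}
At distances smaller than $\eps$ the motion is not diffusive. There we use the randomness of the last few velocities. Put $t_*=\eps^2\log^2N$. For $i\ne j$, let $E^{ij}_t$ be the event that either $t\le t_*$, or the two cells together tumble at least $d$ times in $(t-t_*,t]$. Since the rates are at least $\lambda_-\eps^{-2}$, w.o.p. all these events occur. Define
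\[
\Phi^{ij}_t=\mathbf 1_{E^{ij}_t}\Big(\frac{\eps}{|X^i_t-X^j_t|}\Big)^{d-3/2}.
\]

\begin{lem}\label{subrun}
We have $\EE[\Phi^{ij}_t|\FF_{t-t_*}]\le C$ for $t>t_*$, and $\EE\,\Phi^{ij}_t\le C$ for $t\le t_*$.
\end{lem}

\begin{proof}
It suffices to bound the (conditional) probability of $E^{ij}_t\cap\{|X^i_t-X^j_t|\le r\}$ by $C(r/\eps)^{d-1}$ for $r\le\eps$. Let $s=(t-t_*)_+$. During $[s,t]$ the free path of each cell has length at most $v_*\eps\log^2N\ll a_0$.

Suppose first that the pair tumbles at least $d$ times in $(s,t]$. Let $s_1<\dots<s_d$ be the last $d$ tumbling times, $l_1,\dots,l_d\in\{i,j\}$ the labels, and $v_1,\dots,v_d$ the new velocities. The two positions at time $t$ are deterministic functions of these marks and of the state of the pair at time $s_1-$. Moreover, $\Pi^i$ and $\Pi^j$ have no other atom with $a\le\lambda_-$ in $(s_1,t]$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the conditional probability of this case is at most
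\begin{multline}\label{mecke}
\sum_{l_1,\dots,l_d}\int_{s<s_1<\dots<s_d<t}\Big(\frac{\lambda_+}{\eps^2}\Big)^de^{-2\lambda_-(t-s_1)/\eps^2}\\
\times\sup\,m^{\otimes d}\big\{(v_1,\dots,v_d):|X^i_t-X^j_t|\le r\big\}\dd s_1\cdots{\rm d}s_d\,.
\end{multline}
Here the supremum is over all states at time $s_1-$.

Put $s_{d+1}=t$ and choose $k$ with $s_{k+1}-s_k\ge(t-s_1)/d$. Fix all marks except $v_k$. Then the position at time $t$ of the cell other than $l_k$ is fixed. Cell $l_k$ keeps the velocity $v_k$ for a time $\Delta\ge(t-s_1)/d$. Replacing $v_k$ by $v_k'$ changes its free path by $\vartheta w$, with $w=(v'_k-v_k)\Delta/\eps$ and $\vartheta$ as in Lemma \ref{skor}(b). By that lemma, the admissible $v_k$ meet each hyperplane orthogonal to $e$ in a set of diameter at most $4r\eps/\Delta$. Since $m$ has a bounded density and bounded support, the supremum in \eqref{mecke} is at most $C(r\eps/(t-s_1))^{d-1}$. Thus \eqref{mecke} is bounded by
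\[
C\eps^{-2d}\int_0^\infty u^{d-1}e^{-2\lambda_-u/\eps^2}\Big(\frac{r\eps}u\Big)^{d-1}\dd u\le C\Big(\frac r\eps\Big)^{d-1}.
\]

It remains to treat $t\le t_*$ with $k<d$ tumbles in $(0,t]$. The Mecke formula now gives a total weight at most $(2\lambda_+t/\eps^2)^ke^{-2\lambda_-t/\eps^2}\le C$. Fix the marks, the initial velocities and $X^j_0$. By Lemma \ref{skor}(b) with $\vartheta\equiv1$, the admissible values of $X^i_0$ form a set of Lebesgue measure at most $Cr^{d-1}$. Since $\rho_0$ is bounded, the claim follows.
\end{proof}

\subsection{The signal from close neighbors}
Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[4,\infty)$. Put $\psi_r(u)=\psi(u/r^2)$. The \textit{far field}, common to all cells, is
\[
\bar c(t,\cdot)=e^{-\kappa t}P_tc_0+\int_0^t\psi_\ell(u)e^{-\kappa u}P_u\mu_{t-u}\dd u\,.
\]
We decompose
\begin{equation}\label{decomp}
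c^i=\bar c-c^i_{\rm self}+\sum_{r\in\{r_*,2r_*,\dots,\ell/2\}}c^i_r+c^i_*\,.
\end{equation}
Here $c^i_{\rm self}$ is the contribution of cell $i$ to $\bar c$. The terms $c^i_r$ and $c^i_*$ are obtained by inserting the weights $\psi_r-\psi_{2r}$ and $1-\psi_{r_*}$, respectively, into the sum over $j$ in \eqref{ci}.

Time derivatives of $\bar c$, $c^i_{\rm self}$ and $c^i_r$ fall on the kernel only. By \eqref{heat}, both $f=\bar c$ and $f=Nc^i_{\rm self}$ satisfy $\partial_nf=0$ and
\begin{equation}\label{far}
\ell^{-1}|\nabla f|+|\nabla^2f|+|\partial_tf|+\ell\,|\partial_t\nabla f|\le C\ell^{-d}\,.
\end{equation}
For the term $P_tc_0$ we have used Schauder estimates, the identity $\partial_tP_tc_0=P_t\Delta c_0$, and the bound $\|\nabla P_tg\|_\infty\le C\|g\|_{C^1}$, which follows from \eqref{heat}.

\begin{proposition}\label{near}
Assume \eqref{H}. If $|I|\le S$ and $\eps^2\le S\le T$, then
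\begin{equation}\label{nearbd}
\frac1\eps\int_I\min\big\{1,\ |\sigma^i_t-\sigma^i_t[\bar c]|\big\}\dd t\prec\eps+Z\ell S+Z\zeta^{-2}\omega\sqrt S\,.
\end{equation}
\end{proposition}

\begin{proof}
We treat the terms of \eqref{decomp} in turn. By \eqref{sigmaf}, for Lipschitz $f$,
\begin{equation}\label{sigint}
\frac1\eps\int_I|\sigma^i_t[f]|\dd t\le C\sup_{|I'|\le S}\int_{I'}\big(|\nabla f|+\eps|\partial_tf|\big)(t,X^i_t)\dd t\,.
\end{equation}
For $f=c^i_{\rm self}$ the right side is at most $CN^{-1}\ell^{1-d}S\le C\ell S$, by \eqref{far} and \eqref{small}.

\smallskip
\textit{Intermediate scales.} The weight in $c^i_r$ is supported in $[r^2,16r^2]$. Fix a small $\gamma>0$. By \eqref{displ} and \eqref{heat}, the cells that are farther than $N^\gamma r$ from $X^i_t$ at time $t$ make a negligible contribution. Up to this error,
\[
\big(|\nabla c^i_r|+r|\partial_tc^i_r|\big)(t,X^i_t)\le CN^{-1}r^{1-d}\,\NN^i(t,N^\gamma r)\,.
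\]
Since $r\ge\eps$, \eqref{pair} gives
\begin{equation}\label{mid}
\sup_{|I'|\le S}\int_{I'}\big(|\nabla c^i_r|+\eps|\partial_tc^i_r|\big)(t,X^i_t)\dd t
\prec Z\Big(rS+\frac{\sqrt S}{Nr^{d-2}}\Big)\le Z\big(\ell S+\omega\sqrt S\big)\,.
\end{equation}
There are $O(\log N)$ values of $r$, so these terms obey \eqref{nearbd}.

\smallskip
\textit{Short range.} Put $g(t)=c^i_*(t,X^i_t)\ge0$. For $u\le\eps^2$ we have $|X^j_{t-u}-X^j_t|\le v_*\sqrt u$, and hence $p_u(X^i_t,X^j_{t-u})\le C\Gamma_u(X^i_t-X^j_t)$. Moreover,
\[
\int_0^{\eps^2}\Gamma_u(x)\dd u\le C|x|^{3/2-d}\int_0^{\eps^2}u^{-3/4}\dd u=C\eps^{2-d}\Big(\frac\eps{|x|}\Big)^{d-3/2},
\qquad
\int_{\eps^2}^{4r_*^2}u^{-d/2}\dd u\le C\eps^{2-d}\log N\,.
\]
Cells farther than $N^\gamma r_*$ are again negligible. So w.o.p., up to a negligible term,
\begin{equation}\label{gbound}
g(t)\le C\omega\sum_{j\ne i:\ |X^j_t-X^i_t|\le N^\gamma r_*}\big(\log N+\Phi^{ij}_t\big)\,.
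\end{equation}
Lemma \ref{subrun} and Markov's inequality show that $\int_0^Tg\le e^{(\eta/2)\log^2N}$ w.o.p. In particular $\sigma^i_t$ is then given by an absolutely convergent integral for almost every $t$. It also follows that the range $u>\log^2N$ in \eqref{signal} makes a negligible contribution to $\int_0^T|\sigma^i_t[c^i_*]|\dd t$. We discard this range.

Let $I_k=[kt_*,(k+1)t_*]\cap[0,T]$. For $k\ge1$, let $J_k$ be the set of $j\ne i$ within $2N^\gamma r_*$ of cell $i$ at time $(k-1)t_*$. In time $2t_*$ a cell moves by at most $2v_*\eps\log^2N\ll r_*$. Thus, for $t\in I_k$, the sum in \eqref{gbound} runs over a subset of $J_k$. Define $\xi_{-1}=0$, $\xi_0=t_*$ and
\[
\xi_k=\min\Big\{t_*,\ \omega\int_{I_k}\sum_{j\in J_k}\big(\log N+\Phi^{ij}_t\big)\dd t\Big\}\,,\qquad k\ge1\,.
\]
Up to negligible terms,
\[
\int_{I_k}\min\{1,|\sigma^i_t[c^i_*]|\}\dd t\le\min\Big\{t_*,\ C\int_{I_{k-1}\cup I_k}g\dd t\Big\}\le C(\xi_{k-1}+\xi_k)\,.
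\]
By Lemma \ref{subrun}, for $k\ge1$,
\[
\EE[\xi_k|\FF_{(k-1)t_*}]\le C\omega t_*|J_k|\log N\le C\omega\log N\int_{I_{k-1}}\NN^i(t,3N^\gamma r_*)\dd t\,.
\]
Sum over the blocks that meet $I$, and use Lemma \ref{conc}(b) and \eqref{pair}. Since $t_*\prec\eps^2\le S$ and $\gamma$ is arbitrary,
\[
\frac1\eps\int_I\min\{1,|\sigma^i_t[c^i_*]|\}\dd t
\prec\eps+\frac{\omega Z}\eps\big(Nr_*^dS+r_*\sqrt S\big)
=\eps+Z\eps\zeta^{-2d}S+Z\zeta^{-2}\omega\sqrt S\,.
\]
Finally, $\eps\zeta^{-2d}\le\ell$ by \eqref{small}.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

\subsection{Run-and-tumble cells and the proof of Theorem \ref{main}}\label{sec:rt}
The two errors to be controlled are
\[
\mathsf e(t)=\|P_{h^2}(\mu_t-\rho_t)\|_\infty\,,\qquad
\mathsf g(t)=\|\nabla\bar c(t,\cdot)-\nabla c(t,\cdot)\|_\infty\,.
\]
We write $\lambda(f)=\int f\dd\lambda$ for a measure $\lambda$.

\begin{proof}[Proof of Theorem \ref{main}]
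\textit{Step 1: The stopped system.}
Let $\tau$ be the first time $t\le T$ at which
\begin{equation}\label{stop}
\mathsf e(t)\ge1\,,\qquad\text{or}\qquad
\int_{(t-R^2)_+}^t|b^i_u|\dd u\ge\zeta R\quad\text{for some $i$ and some $R\in[r_*,\zeta^2]$}\,.
\end{equation}
Put $\tau=T$ if there is no such time. We modify the system by setting $\Lambda^i_t=1$ for $t>\tau$. The modified system agrees with the original one on $[0,\tau]$, and it satisfies \eqref{H} by continuity. Hence all of Section \ref{sec:est} applies to it. We work with this system and show that w.o.p. \eqref{stop} never occurs.

\smallskip
\textit{Step 2: Identification of the drift.}
Since $\partial_n\bar c=0$, we have
\[
\frac{\rm d}{{\rm d}s}\bar c(s,X^i_s)=\partial_s\bar c+\eps^{-1}V^i\cdot\nabla\bar c\,.
\]
By \eqref{far}, the function $s\mapsto\nabla\bar c(s,X^i_s)$ is Lipschitz with constant $C\eps^{-1}\ell^{-d}$. So \eqref{sigmaf} gives
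\[
\eps^{-1}\sigma^i_t[\bar c]=\bar V^i_t\cdot\nabla\bar c(t,X^i_t)+O(\eps\ell^{-d})\,.
\]
Expanding $\Lambda$ at $0$, we obtain for $t\le\tau$
\begin{equation}\label{bias}
\big|b^i_t+\Lambda'(0)\,\bar V^i_t\cdot\nabla\bar c(t,X^i_t)\big|
\le C\eps\ell^{-2d}+\frac C\eps\min\big\{1,|\sigma^i_t-\sigma^i_t[\bar c]|\big\}\,.
\end{equation}

Let $a_u$ be an adapted vector-valued Lipschitz process with $|a|\le C$ and $|\dot a|\le C/(\eps\ell)$. Multiply \eqref{bias} by $V^i\cdot a$ and integrate. The right side is controlled by Proposition \ref{near}. On the left, apply Lemma \ref{aver} with $A=a\otimes\nabla\bar c(u,X^i_u)$, for which $|A|\le C\ell^{1-d}$ and $|\dot A|\le C\eps^{-1}\ell^{-d}$. Using \eqref{coeff}, \eqref{small} and \eqref{total}, we find
\begin{equation}\label{drift}
\int_0^t\big(b^i_uV^i_u-\chi\nabla\bar c(u,X^i_u)\big)\cdot a_u\dd u\prec Z\ell\,,\qquad t\le\tau\,.
\end{equation}

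\smallskip
\textit{Step 3: The smoothed empirical measure.}
Fix $t$ and $y$, and let $\phi_s(x)=p_{\nu(t-s)+h^2}(x,y)$. Apply Lemma \ref{ito} on $[0,t]$ with $r=h$, divide by $h^d$, and average over the cells. The error terms are as follows.
\begin{itemize}
\item The remainder in Lemma \ref{ito} is $O_\prec(\eps h^{-d-3})$, by \eqref{total}.
\item The martingale is $O_\prec(N^{-1/2}h^{-d-1})$, by Lemma \ref{conc}(a).
\item Replacing $b^iV^i$ by $\chi\nabla\bar c$ costs $O_\prec(Z\ell h^{-d-1})$, by \eqref{drift} with $a_u=h^{d+1}\nabla\phi_u(X^i_u)$.
\item The initial error $(\mu_0-\rho_0)(\phi_0)$ is $O_\prec(N^{-1/2}h^{-d})$, by independence.
\end{itemize}
All four are $O_\prec(h)$. Subtracting the weak form of \eqref{PDE}, we get for $t\le\tau$
\begin{equation}\label{duhamel}
P_{h^2}(\mu_t-\rho_t)(y)=\chi\int_0^t\mu_s\big((\nabla\bar c-\nabla c)\cdot\nabla\phi_s\big)\dd s
+\chi\int_0^t(\mu_s-\rho_s)(\nabla c\cdot\nabla\phi_s)\dd s+O_\prec(h)\,.
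\end{equation}
In particular $\mathsf e(0)\prec h$, so w.o.p. $\mathsf e\le1$ on $[0,\tau]$.

\smallskip
\textit{Step 4: Stability.}
We use the following consequence of a covering argument. If $\lambda(B(x,r))\le Ar^d$ for all $x$, then $\lambda(\Gamma_u(\cdot-y))\le CA$ for all $u\ge r^2$.

Let $s\le t\le\tau$ and $u=\nu(t-s)+h^2$. Since $P_{h^2}\mu_s\le C$, the lower bound in \eqref{heat} gives $\mu_s(B(x,h))\le Ch^d$. Hence $\mu_s(\Gamma_u(\cdot-y))\le C$, and the first integrand in \eqref{duhamel} is at most $Cu^{-1/2}\mathsf g(s)$.

For the second integrand put $f=\nabla c\cdot\nabla\phi_s$. Then $\|f\|_{L^1}\le Cu^{-1/2}$ and $|\nabla f|\le Cu^{-1}\Gamma_u(\cdot-y)$. Integrate $\nabla f$ along a curve from $x$ to $z$ of length at most $C|x-z|$, and average against $p_{h^2}(x,z)$. As $u\ge h^2$, this gives $|f-P_{h^2}f|\le Chu^{-1}\Gamma_u(\cdot-y)$, with a smaller constant $\theta$. By the symmetry of $P_{h^2}$,
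\[
|(\mu_s-\rho_s)(f)|\le\mathsf e(s)\|f\|_{L^1}+(\mu_s+\rho_s)\big(|f-P_{h^2}f|\big)\le Cu^{-1/2}\mathsf e(s)+Chu^{-1}\,.
\]
Therefore
\begin{equation}\label{eineq}
\mathsf e(t)\le C\int_0^t(t-s)^{-1/2}\big(\mathsf e(s)+\mathsf g(s)\big)\dd s+O_\prec(h)\,.
\end{equation}

Next,
\[
(\nabla\bar c-\nabla c)(t,\cdot)=\int_0^te^{-\kappa u}\,\nabla P_u\big(\psi_\ell(u)\mu_{t-u}-\rho_{t-u}\big)\dd u\,.
\]
For $u\ge2h^2$ we have $\psi_\ell(u)=1$ and $P_u=P_{u-h^2}P_{h^2}$, so the integrand is at most $Cu^{-1/2}\mathsf e(t-u)$. For $u\le2h^2$ it is $O_\prec(Zu^{-1/2})$. Indeed, $\psi_\ell$ vanishes for $u\le\ell^2$, and $\mu_s(B(x,\ell))\prec Z\ell^d$ by \eqref{morrey}. Since $Zh=h^{1/2}$,
\begin{equation}\label{gineq}
\mathsf g(t)\le C\int_0^t(t-s)^{-1/2}\mathsf e(s)\dd s+O_\prec(h^{1/2})\,.
\end{equation}
Add \eqref{eineq} and \eqref{gineq}, and iterate the result once to make the kernel bounded. Gronwall's inequality then yields
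\begin{equation}\label{closed}
\sup_{t\le\tau}\big(\mathsf e(t)+\mathsf g(t)\big)\prec h^{1/2}\,.
\end{equation}

\smallskip
\textit{Step 5: Removal of the stopping time.}
By \eqref{closed}, w.o.p. $\mathsf e<1$ and $|\nabla\bar c|\le C$ on $[0,\tau]$. For $R\in[r_*,\zeta^2]$ and $t\le\tau$, \eqref{bias} and Proposition \ref{near} give
\[
\int_{(t-R^2)_+}^t|b^i_u|\dd u\prec R^2+\eps+Z\ell R^2+Z\zeta^{-2}\omega R\le C\zeta^2R\,.
\]
Since $\zeta$ is a negative power of $N$, the left side is w.o.p. smaller than $\zeta R$. So w.o.p. neither alternative in \eqref{stop} occurs, $\tau=T$, and the two systems coincide on $[0,T]$.

By \eqref{heat}, $W_1(\lambda,P_{h^2}\lambda)\le Ch$ for every probability measure $\lambda$ on $\Db$. Hence
\[
W_1(\mu_t,\rho_t)\le C(h+\mathsf e(t))\prec h^{1/2}=N^{-5\beta/4}\,,
\]
which proves (1).

\smallskip
\textit{Step 6: Trajectories.}
Use \eqref{driver}, \eqref{closed}, and \eqref{drift} with constant vectors $a$. Uniformly in $t\le T$, the free path of cell $i$ is
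\[
X^i_0+\frac1\eps\int_0^tV^i_s\dd s=X^i_0+M^i_t+\chi\int_0^t\nabla c(s,X^i_s)\dd s+O_\prec(h^{1/2})\,.
\]
By \eqref{driver}, \eqref{total} and Lemma \ref{aver}, $\langle M^i\rangle_t\to2\nu t\,{\rm Id}$ in probability. The $M^i$ are orthogonal and have jumps of size at most $2v_*\eps$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $(M^1,\dots,M^k)$ converges to $\sqrt{2\nu}\,(B^1,\dots,B^k)$, where the $B^i$ are independent Brownian motions, independent of the initial positions.

Thus the free paths are tight. By continuity of the Skorokhod map, in every limit point the $i$-th path solves \eqref{SDE} with $B=B^i$. For a given initial point and a given path $B$, equation \eqref{SDE} has at most one solution. This follows from \eqref{ext}, the Lipschitz bound on $\nabla c$ and Gronwall's inequality. So the limit consists of $k$ independent copies of $Y$. Finally, $X^1_t$ has law $\EE\mu_t$ by exchangeability, and this converges to $\rho_t$ by (1).
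\end{proof}

\subsection{Brownian particles and the proof of Theorem \ref{mainB}}

\begin{proof}[Proof of Theorem \ref{mainB}]
Put $M^i=\sqrt{2\nu}B^i$ and $\mathbf b^i_t=\chi\nabla c^{i,\eps}(t,X^i_t)$. Replace $b^iV^i$ by $\mathbf b^i$ and $|b^i|$ by $|\mathbf b^i|$ throughout. Define $\tau$ by \eqref{stop} and set the drift to zero after $\tau$, so that \eqref{H} holds.

Lemma \ref{conc}(a) holds for integrals against the $M^i$, and Lemma \ref{ito} becomes It\^o's formula, with no remainder. The grid argument of Section \ref{sec:prelim} remains valid. Indeed, the paths are w.o.p. H\"older continuous with a polynomial constant, and It\^o's formula expresses the stochastic integrals through the paths. Estimates \eqref{displ} and \eqref{total} and Proposition \ref{spacing} use nothing else about the dynamics, so they hold here too.

The decomposition \eqref{decomp} applies to $c^{i,\eps}$, with $c^i_*$ restricted to $\eps^2\le u\le4r_*^2$. The gradients of $c^i_{\rm self}$ and $c^i_r$ are bounded by \eqref{far} and \eqref{mid}. Up to a negligible term,
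\[
|\nabla c^i_*(t,X^i_t)|\le CN^{-1}\eps^{1-d}\,\NN^i(t,N^\gamma r_*)=C\eps^{-1}\omega\,\NN^i(t,N^\gamma r_*)\,.
\]
So \eqref{pair} gives, for $|I|\le S$ and $\eps^2\le S\le T$,
\[
\int_I|\nabla c^{i,\eps}-\nabla\bar c|(t,X^i_t)\dd t\prec Z\ell S+Z\zeta^{-2}\omega\sqrt S\,.
\]
This replaces Proposition \ref{near} and Step 2 of the previous proof. Steps 3--5 are unchanged. They give \eqref{rate}, the equality $\tau=T$ w.o.p., and
\begin{equation}\label{Bdrift}
\int_0^T|\mathbf b^i_t-\chi\nabla c(t,X^i_t)|\dd t\prec h^{1/2}\,.
\end{equation}

The difference $X^i-Y^i$ has finite variation. By \eqref{ext} and Gronwall's inequality,
\[
\sup_{t\le T}|X^i_t-Y^i_t|\le e^{C(1+L^i_T+\widetilde L^i_T)}\int_0^T|\mathbf b^i_t-\chi\nabla c(t,X^i_t)|\dd t\,.
\]
To bound the local times, apply It\^o's formula to a smooth function whose normal derivative equals $1$. This writes $L^i_T$ as the sum of a martingale with bounded bracket and a term bounded by $C+C\int_0^T|\mathbf b^i|$. The latter is w.o.p. at most $C$, by \eqref{Bdrift}. The martingale has Gaussian tails, so $L^i_T\le\gamma\log N$ w.o.p. for every $\gamma>0$. The same holds for $\widetilde L^i_T$. Hence $\sup_{t\le T}|X^i_t-Y^i_t|\prec h^{1/2}$ simultaneously for all $i$, which completes the proof.
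\end{proof}

\end{document}
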